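\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\D{\mathcal{D}}
\def\Lb{{\underline{L}}}

\begin{document}

\title[1D waves and a geometric series]{On one-dimensional semilinear wave equations with null conditions: a proof by geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luli, Yang and Yu used weighted energy estimates to show that semilinear wave systems on $\R^{1+1}$ with quadratic null forms have global solutions for small data. We prove their theorem by expanding the solution in powers of the amplitude. A single induction bounds the expansion and its spatial derivatives by geometric series. The proof needs no local existence theorem, continuity argument or fixed point, and it gives the optimal smallness constant in $L^1$.
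\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In two or more space dimensions, small solutions of nonlinear wave equations are controlled through the decay of free waves. In low dimensions this decay must be supplemented by a null condition, as in the theorems of Klainerman \cite{K86} and Christodoulou \cite{Ch} on $\R^{3+1}$ and of Alinhac \cite{Al} on $\R^{2+1}$. On $\R^{1+1}$ a free wave keeps its size forever, and the null condition has a different role: it allows only waves of opposite directions to interact. Improving a result of Nakamura \cite{Na}, Luli, Yang and Yu \cite{LYY} proved that this suffices for global existence. They bound weighted energies and null fluxes, for the solution and one derivative of it, within a bootstrap argument. Their method was carried over to quasilinear systems by Zha \cite{Zha}, and to perturbations of traveling waves by Cha and Shao \cite{CS}.

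\medskip

For semilinear equations, the shortest arguments known to us integrate along characteristics, and they are of two kinds. The first works in $L^1$. Tartar \cite{Ta} proved global existence for small $L^1$ data for quadratic first order systems in which components of equal speed do not interact. The null derivatives of a solution of \eqref{main} below satisfy such a system, so this is the closest earlier work. The $L^{1,1}$ theory of wave maps of Keel and Tao \cite{KT} is of the same kind. On this route one proves a bilinear spacetime estimate, obtains a rough solution as a fixed point, and then shows separately that regularity persists. The second kind uses weighted $L^\infty$ bounds; see Abbrescia and Wong \cite{AW} for a quasilinear version. Such bounds have to be combined with a convergent iteration, or with a local existence theorem and a continuation criterion.

The purpose of this note is to replace all of these steps by one explicit inequality for solutions of \emph{linear} equations. The inequality involves no smallness assumption, is proved in a few lines, and yields existence and smoothness together. The only fact about wave equations that we take for granted is d'Alembert's formula.

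\bigskip

To state the result, put $L=\partial_t+\partial_x$, $\Lb=\partial_t-\partial_x$ and $\Box=L\Lb=\partial_t^2-\partial_x^2$. The system studied in \cite{LYY}, for $\Phi:\R^{1+1}\to\R^n$, is
\begin{equation}\label{main}
\begin{split}
\Box\Phi&=B(L\Phi,\Lb\Phi),\\
(\Phi,\partial_t\Phi)\big|_{t=0}&=\varepsilon(F,G).
\end{split}
\end{equation}
The data $F,G:\R\to\R^n$ are smooth, $\varepsilon\geq0$, and $B(v,w)_i=\sum_{k,l}C^{kl}_iv_kw_l$ is an arbitrary bilinear map. The opposite sign convention for $\Box$ only replaces $B$ by $-B$. We fix $K>0$ such that
\[
|B(v,w)|\leq K|v||w|\qquad\text{for all } v,w\in\R^n.
\]

\begin{theorem}\label{thm}
Let $\varepsilon_0=1/K$ and $0<\delta<1$. If
\begin{equation}\label{weighted}
\sum_{k=0,1}\int_{\R}(1+|x|)^{2+2\delta}\big(|\partial_x^kF'|^2+|\partial_x^kG|^2\big)\,dx\leq1
\end{equation}
and $\varepsilon<\varepsilon_0$, then \eqref{main} has a smooth solution on all of $\R^{1+1}$. More generally, this conclusion holds whenever
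\begin{equation}\label{small}
\varepsilon K\int_{\R}\big(|F'|+|G|\big)\,dx<2.
\end{equation}
\end{theorem}

The first assertion is the main theorem of \cite{LYY}, with an explicit $\varepsilon_0$ that does not depend on $\delta$. The remarks after the proof show that the solution obeys the weighted energy bounds of \cite{LYY}, that it is unique, and that the constant $2$ in \eqref{small} cannot be increased. We rely on the bilinearity of $B$, and make no claim about nonlinearities more general than those of \eqref{main}.

\medskip

The idea comes from Nirenberg's example $\Box\phi=L\phi\,\Lb\phi$ (see \cite{K80}). For each free wave $H$ it has the solution $\phi=-\log(1-\varepsilon H)$, whose null derivatives are geometric series:
\[
L\phi=\sum_{m\geq1}\varepsilon^mH^{m-1}LH,\qquad \Lb\phi=\sum_{m\geq1}\varepsilon^mH^{m-1}\Lb H.
\]
A general system has no such formula, but we show that its expansion in $\varepsilon$ is dominated term by term by one of this form. At order $m$ the nonlinearity produces $m-1$ terms, and integrating $H^{m-2}$ along a null line produces the factor $1/(m-1)$. These cancel exactly.

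Expanding in powers of the data is a standard device for quadratic equations; see Wild \cite{Wi} and Bejenaru and Tao \cite{BT}. Comparison with a solvable scalar equation is Cauchy's method of majorants, from which the quantity \eqref{bracket} below is also borrowed. That smallness in $L^1$ is enough goes back to \cite{Ta}. What we contribute is the exact majorant of Lemma \ref{key} and the resulting short proof.

\section{Preliminaries: null lines in $\R^{1+1}$ and linear estimates}

For smooth $f$, $g$ and $\rho$, the linear equation $\Box\varphi=\rho$ with Cauchy data $(f,g)$ has a smooth solution on $\R^{1+1}$, given by d'Alembert's formula
\[
2\varphi(t,x)=f(x+t)+f(x-t)+\int_{x-t}^{x+t}g(y)\,dy+\int_0^t\!\int_{x-t+s}^{x+t-s}\rho(s,y)\,dy\,ds.
\]

To estimate several derivatives at once, fix an integer $k\geq0$ and a number $\lambda>0$. For a smooth $\R^n$-valued function $f$ of $x$ or of $(t,x)$, define the continuous function
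\begin{equation}\label{bracket}
[f]=\sum_{j=0}^k\frac{\lambda^j}{j!}\,|\partial_x^jf|.
\end{equation}
For $k=0$ this is $|f|$. The next lemma says that it can be handled like $|f|$ for every $k$.

\begin{lemma}\label{linear}
For smooth $f$ and $g$,
\begin{equation}\label{product}
[B(f,g)]\leq K[f][g].
\end{equation}
For smooth $\varphi$ with zero Cauchy data,
\begin{equation}\label{transport}
\begin{split}
[L\varphi](t,x)&\leq\Big|\int_0^t[\Box\varphi](s,x+t-s)\,ds\Big|,\\
[\Lb\varphi](t,x)&\leq\Big|\int_0^t[\Box\varphi](s,x-t+s)\,ds\Big|.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
By the Leibniz rule,
\[
[B(f,g)]\leq K\sum_{i+j\leq k}\frac{\lambda^i}{i!}|\partial_x^if|\cdot\frac{\lambda^j}{j!}|\partial_x^jg|\leq K[f][g].
\]
Since $\Lb(L\varphi)=\Box\varphi$ and $L\varphi$ vanishes at $t=0$, we have $L\varphi(t,x)=\int_0^t\Box\varphi(s,x+t-s)\,ds$. Differentiating in $x$ under the integral gives the first bound in \eqref{transport}. The second follows in the same way from $L(\Lb\varphi)=\Box\varphi$.
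\end{proof}

\section{The proof of the main theorem}

Under \eqref{weighted}, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\Big(\int_\R\big(|F'|+|G|\big)\,dx\Big)^2\leq\int_\R\frac{dx}{(1+|x|)^2}\cdot2\int_\R(1+|x|)^2\big(|F'|^2+|G|^2\big)\,dx\leq4,
\end{equation}
so that $\varepsilon<1/K$ implies \eqref{small}. We therefore assume only \eqref{small}.

Let $\varphi_1$ be the free wave with data $(F,G)$. For $m\geq2$, let $\varphi_m$ be the solution with zero data of the linear equation
\begin{equation}\label{recursion}
\Box\varphi_m=\sum_{i=1}^{m-1}B(L\varphi_i,\Lb\varphi_{m-i}).
\end{equation}
These functions are smooth on $\R^{1+1}$ and do not depend on $\varepsilon$, $k$ or $\lambda$. The solution will be
\begin{equation}\label{series}
\Phi=\sum_{m\geq1}\varepsilon^m\varphi_m.
\end{equation}
To bound its terms, set
\[
h=[F']+[G],\qquad H(t,x)=\frac K2\int_{x-t}^{x+t}h(y)\,dy.
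\]
Then $H$ is $C^1$, it vanishes at $t=0$, and
\[
LH=Kh(x+t),\qquad\Lb H=Kh(x-t),\qquad tH\geq0.
\]

\begin{lemma}\label{key}
For all $k\geq0$, $\lambda>0$ and $m\geq1$, we have on $\R^{1+1}$
\[
[L\varphi_m]\leq h(x+t)\,|H|^{m-1},\qquad[\Lb\varphi_m]\leq h(x-t)\,|H|^{m-1}.
\]
\end{lemma}

\begin{proof}
The case $m=1$ holds because $L\varphi_1=(G+F')(x+t)$ and $\Lb\varphi_1=(G-F')(x-t)$. Let $m\geq2$ and assume the bounds for all smaller indices. By \eqref{product}, the $m-1$ terms in \eqref{recursion} all obey the same bound, so
\[
[\Box\varphi_m]\leq(m-1)K\,h(x+t)\,h(x-t)\,|H|^{m-2}=h(x+t)\,\big|\Lb(H^{m-1})\big|.
\]
Insert this into the first line of \eqref{transport}. The path of integration is an integral curve of $\Lb$. On it $h(x+t)$ is constant, $\Lb(H^{m-1})$ does not change sign, and $H$ starts from $0$. Hence $[L\varphi_m]\leq h(x+t)|H|^{m-1}$. The right-hand side of the last display also equals $h(x-t)|L(H^{m-1})|$, so the second line of \eqref{transport} gives the bound for $\Lb\varphi_m$.
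\end{proof}

It remains to sum the series. Let $\D_R=\{|t|+|x|\leq R\}$. We call a series $\sum f_m$ \emph{normally convergent} if $\sum\sup_{\D_R}|f_m|<\infty$ for every $R$.

Fix $R$ and $k$. As $\lambda\to0$, the function $h$ tends to $|F'|+|G|$ uniformly on $[-R,R]$. By \eqref{small} we can thus choose $\lambda>0$ with
\[
\theta:=\frac{\varepsilon K}{2}\int_{-R}^Rh(y)\,dy<1.
\]
On $\D_R$ we have $|x\pm t|\leq R$, hence $\varepsilon|H|\leq\theta$. Since $2\partial_t=L+\Lb$, Lemma \ref{key} yields
\[
\sup_{\D_R}\big|\varepsilon^m\partial_t\partial_x^k\varphi_m\big|\leq\varepsilon\,k!\,\lambda^{-k}\Big(\max_{[-R,R]}h\Big)\,\theta^{m-1}.
\]
As $R$ and $k$ are arbitrary, the series
\begin{equation}\label{derivatives}
\sum_{m\geq1}\varepsilon^m\partial_t^a\partial_x^k\varphi_m
\end{equation}
is normally convergent for $a=1$ and all $k$. Integration in $t$ gives the case $a=0$, because $\varphi_m(0,\cdot)=0$ for $m\geq2$. The cases $a\geq2$ follow by induction on $a$. Indeed, applying $\partial_t^{a-2}\partial_x^k$ to
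\[
\partial_t^2\varphi_m=\partial_x^2\varphi_m+\sum_{i=1}^{m-1}B(L\varphi_i,\Lb\varphi_{m-i})
\]
writes \eqref{derivatives} as a finite linear combination of series with at most $a-1$ time derivatives and of Cauchy products of two such series, and Cauchy products preserve normal convergence.

Thus \eqref{series} defines a smooth function on $\R^{1+1}$, which may be differentiated term by term. Its Cauchy data are $\varepsilon(F,G)$, and by \eqref{recursion}
\[
\Box\Phi=\sum_{i,j\geq1}\varepsilon^{i+j}B(L\varphi_i,\Lb\varphi_j)=B(L\Phi,\Lb\Phi).
\]
Theorem \ref{thm} is proved. \qed

\bigskip

The following complements are not needed for the theorem.

\begin{remark}[Weighted energies]
Assume \eqref{weighted} and $\varepsilon<1/K$. Take $k=1$ and choose $0<\lambda\leq1$ with $\sigma:=\varepsilon K(1+\lambda)<1$. Applying \eqref{cs} also to $(F'',G')$ gives $\int_\R h\leq2(1+\lambda)$, so $\varepsilon|H|\leq\sigma$ everywhere. Summing the bounds of Lemma \ref{key}, we get
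\[
|L\Phi|+\lambda|L\partial_x\Phi|\leq\frac{\varepsilon\,h(x+t)}{1-\sigma},\qquad
|\Lb\Phi|+\lambda|\Lb\partial_x\Phi|\leq\frac{\varepsilon\,h(x-t)}{1-\sigma}.
\]
By \eqref{weighted}, $\int_\R(1+|y|)^{2+2\delta}h^2\,dy\leq4$. Therefore, on any line $t=\mathrm{const}$ or $x-t=\mathrm{const}$, parametrized by $y=x+t$,
\[
\int(1+|y|)^{2+2\delta}\big(|L\Phi|^2+|L\partial_x\Phi|^2\big)\,dy\leq\frac{4\varepsilon^2}{\lambda^2(1-\sigma)^2},
\]
and symmetrically for $\Lb$. If $\varepsilon\leq1/(4K)$, we may take $\lambda=1$, and the right-hand side is at most $16\varepsilon^2$. This recovers the energy and flux bounds of \cite{LYY}.
\end{remark}

\begin{remark}[Uniqueness]\label{unique}
Let $\psi$ be the difference of two $C^2$ solutions of \eqref{main} on $\D_R$. Then $|\Box\psi|\leq C(|L\psi|+|\Lb\psi|)$ on $\D_R$ for some $C$. For $k=0$, the bounds \eqref{transport} hold for $C^2$ functions on $\D_R$. They show that $e(t)=\max_{|x|\leq R-|t|}(|L\psi|+|\Lb\psi|)$ satisfies $e(t)\leq2C\big|\int_0^te(s)\,ds\big|$. Gronwall's inequality gives $e=0$, and so $\psi=0$.
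\end{remark}

\begin{remark}[Sharpness]
Take $n=1$, $B(v,w)=Kvw$, $F=0$, $G\geq0$ and $k=0$. Then $\varphi_m=H^m/(Km)$, and both bounds in Lemma \ref{key} are equalities. By Remark \ref{unique}, a global solution must equal $-K^{-1}\log(1-\varepsilon H)$ on every $\D_R$ with $\varepsilon H(R,0)<1$. If $\varepsilon K\int_\R G>2$, then $\varepsilon H(t,0)$ reaches $1$ in finite time, so there is no global $C^2$ solution. The constant in \eqref{small} is thus optimal.
\end{remark}

\end{document}
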